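\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FR}{F^s_{p,q}(\R^n)}
\newcommand{\FQ}{F^s_{p,q}(Q)}
\newcommand{\Frinf}[1]{F^{s,\mathrm{rinf}}_{p,q}(#1)}
\newcommand{\fQ}{f^s_{p,q}(\overline{Q})}

\title{Wavelets in reinforced function spaces on the cube:\\ a short proof}
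\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Wavelet bases turn questions about function spaces into questions about sequence spaces. On $\R^n$, sufficiently smooth Daubechies wavelets do this for all Triebel-Lizorkin spaces $\FR$ with $p,q<\infty$, see \cite[Theorem 1.20]{Tri08}. On a domain the basis must also account for boundary values. Since the work of Ciesielski and Figiel \cite{CiF83}, the cube $Q=(0,1)^n$ has served as the model case from which other domains are assembled.

Triebel \cite[Theorem 6.30]{Tri08} found wavelet bases for $\FQ$ when none of the numbers $s-\frac kp$, $k=1,\ldots,n$, belongs to $\N_0$. For the remaining, critical values he proposed to pass to reinforced spaces $\Frinf{Q}$, in which certain normal derivatives obey Hardy conditions at the faces of $Q$. Scharf carried out this programme in his thesis \cite{Sch13a}; a part of the argument is also presented in \cite{Sch13b}. We give a short proof of his main theorem, in the following form. The definitions are recalled in Section~\ref{prelim}.

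\begin{thma}
Let $1\le p<\infty$, $0<q<\infty$, $s>n(\frac1q-1)_+$ and $s<u\in\N$.
\begin{itemize}
\item[(i)] $\Frinf{Q}$ has an oscillating $u$-Riesz basis with sequence space $\fQ$.
\item[(ii)] $\Frinf{Q}$ coincides with the space $\Frinf{Q}^*$ in which the Hardy conditions are imposed only inside $Q$. The quasi-norms are equivalent.
\end{itemize}
\end{thma}

For $q\ge1$ the condition on $s$ is just $s>0$, and (i) is the main theorem of \cite[Section 4.3.1]{Sch13a}. The values $q<1$ are added in Section 4.3.2 of the thesis. Part (ii) is stated there as a conjecture. It needs no additional argument here.

The proof in \cite{Sch13a} passes through refined localization spaces on the complements of the skeletons of $Q$. It uses their wavelet and atomic theory, trace theorems, the homogeneity and Fubini properties, pointwise multipliers, Hardy inequalities at planes, and separate decomposition theorems for critical and non-critical values. We replace all of this by one estimate, Proposition~\ref{simult}:
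\begin{quote}
\emph{Declare the normal derivatives of $f$ of critical or higher order to have trace zero. Then, on each small ball, a single polynomial approximates $f$ and all its traces on all faces at once.}
\end{quote}
This is proved by summing a telescoping series. It bounds every wavelet coefficient directly, because a wavelet either annihilates the polynomial or lies next to a face on which the polynomial is known to be small. No function space on a face other than $L_p$ occurs. The only results we quote are standard facts on $\R^n$, listed in Section~\ref{prelim}.

The shape of the basis is not new. Taking interior wavelets on every face, extending them in the normal directions and treating the faces by increasing dimension is the scheme of \cite[Section 6.1]{Tri08} and \cite[Chapter 4]{Sch13a}. Lemma~\ref{facewav} is a version for cubes of Triebel's construction in \cite[Theorem 2.33]{Tri08}, and Lemma~\ref{flat}(i) is Scharf's observation. Describing families of traces by local polynomials goes back to Jonsson and Wallin \cite{JoW84}. Ihnatsyeva and V\"ah\"akangas \cite{IhV12} telescope local polynomials to prove Hardy inequalities at $d$-sets with $n-1<d<n$ and $s>\frac{n-d}p$; this is the closest forerunner of Lemma~\ref{trace} known to us. The use of disjoint layers to remove the dependence on $q$ is due to Frazier and Jawerth \cite{FrJ90}.

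Section~\ref{prelim} contains the definitions and the quoted results. Section~\ref{approx} proves the approximation estimate. In Section~\ref{wavelets} we construct the basis and prove the theorem. Section~\ref{discussion} contains some consequences.

\section{Preliminaries}\label{prelim}

Throughout, $n\in\N$ and $p,q,s,u$ are as in the theorem. We write $\Gamma=\partial Q$, $B(x,r)$ for an open ball, $\chi_E$ for a characteristic function, $D(\Omega)=C_c^\infty(\Omega)$, and $\Pol$ for the polynomials on $\R^n$ of degree less than $u$. Constants in $\lesssim$ never depend on the function, the point or the level under consideration. As usual, $\FQ$ is the restriction of $\FR$ to $Q$ with the quotient quasi-norm. We recall that $D^\alpha$ maps $\FR$ boundedly into $L_p(\R^n)$ if $|\alpha|<s$.

\subsection{Reinforced function spaces}

A \emph{face} is a product $G=G_1\times\dots\times G_n$ in which each $G_i$ is $\{0\}$, $\{1\}$ or $(0,1)$. In particular $Q$ is a face. Let $l_G$ be the dimension of $G$, and put $k_G=n-l_G$, $d_G(x)=\dist(x,G)$ and $\partial G=\overline G\setminus G$. Integrals over $G$ refer to $l_G$-dimensional Lebesgue measure, which is the unit mass if $G$ is a vertex.

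A \emph{pair} $(G,\alpha)$ consists of a face and a multi-index $\alpha\in\N_0^n$ with $|\alpha|<u$ that is normal to $G$, meaning that $\alpha_i=0$ whenever $G_i=(0,1)$. We set
\[
\tau(G,\alpha)=s-|\alpha|-\frac{k_G}{p}
\]
and call the pair \emph{positive} if $\tau>0$ and \emph{critical} if $\tau=0$. The only pair on $Q$ is $(Q,0)$, and it is positive.

\begin{Definition}[Reinforced spaces]
For $U=\R^n$ or $U=Q$ let
\[
R_U(f)=\sum_{(G,\alpha)\text{ critical}}\big\|d_G^{-k_G/p}D^\alpha f\,\big|L_p(U)\big\|.
\]
The space $\Frinf{\R^n\setminus\Gamma}$ consists of all $f\in\FR$ for which $\|f|\FR\|+R_{\R^n}(f)$ is finite. Its restriction to $Q$, with the quotient quasi-norm, is
\[
X=\Frinf{Q}.
\]
The intrinsic space
\[
Y=\Frinf{Q}^*
\]
consists of all $f\in\FQ$ for which $\|f|Y\|=\|f|\FQ\|+R_Q(f)$ is finite.
\end{Definition}

In \cite{Sch13a} the weighted norms are taken over an $\varepsilon$-neighbourhood of $G$. This is equivalent, since $D^\alpha f\in L_p$ for critical pairs. Clearly $X\hookrightarrow Y$, and $\Frinf{\R^n\setminus\Gamma}$ is complete by Fatou's lemma.

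\subsection{Sequence spaces and wavelet systems}

We follow \cite[Section 1.5]{Sch13a}. Let $x^j_r\in Q$, for $j\in\N_0$ and $1\le r\le N_j$ with $N_j\in\N_0$, be points with
\begin{equation}\label{points}
|x^j_r-x^j_{r'}|\gtrsim2^{-j}\quad(r\ne r'),\qquad \dist(x^j_r,\Gamma)\gtrsim2^{-j}.
\end{equation}
The space $\fQ$ consists of all sequences $\lambda=\{\lambda^j_r\}$ with
\begin{equation}\label{seq}
\|\lambda\|=\Big\|\Big(\sum_{j,r}2^{jsq}|\lambda^j_r|^q\chi_{B(x^j_r,c2^{-j})}\Big)^{1/q}\Big|L_p(Q)\Big\|<\infty.
\end{equation}
Changing $c>0$, or replacing $L_p(Q)$ by $L_p(\R^n)$, gives an equivalent quasi-norm. This is a standard consequence of the Fefferman-Stein maximal inequality, see \cite{FrJ90} and \cite[Section 1.5.3]{Tri06}.

\begin{Definition}[Oscillating $u$-Riesz basis]\label{riesz}
A family $\{\Phi^j_r\}\subset C^u(Q)$ is an \emph{oscillating $u$-wavelet system} if there are positive constants $c_1$ and $c_4<c_5$ such that
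\begin{itemize}
\item[(a)] $\supp\Phi^j_r\subset B(x^j_r,c_12^{-j})\cap\overline Q$, and $|D^\gamma\Phi^j_r|\lesssim2^{jn/2+j|\gamma|}$ for $|\gamma|\le u$;
\item[(b)] $\big|\int_Qh\,\Phi^j_r\big|\lesssim2^{-jn/2-ju}\|h|C^u(Q)\|$ for all $h\in C^u(Q)$, whenever $j\ge1$ and
\[
\dist\big(B(x^j_r,c_12^{-j}),\Gamma\big)\notin[c_42^{-j},c_52^{-j}].
\]
\end{itemize}
It is an \emph{oscillating $u$-Riesz basis} of $X$ if, moreover, $\sum_{j,r}\lambda^j_r2^{-jn/2}\Phi^j_r$ converges unconditionally in $X$ for every $\lambda\in\fQ$ and defines an isomorphism of $\fQ$ onto $X$.
\end{Definition}

The coefficients are then unique, and they are continuous linear functionals on $X$. The definition in \cite{Sch13a} also restricts the position of the points of level $0$. This will be vacuous, because our system starts at a level $j_0>0$.

\subsection{Atoms, oscillations and wavelets on $\R^n$}

\begin{Proposition}[Atoms]\label{atoms}
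Let $C>0$, and let $a^j_r\in C^u(\R^n)$ be supported in $B(x^j_r,C2^{-j})$ with $|D^\gamma a^j_r|\le C2^{j|\gamma|}$ for $|\gamma|\le u$. Then $\|\sum\lambda^j_ra^j_r|\FR\|\lesssim\|\lambda\|$ for all finite sequences $\lambda$.
\end{Proposition}

This is the atomic synthesis theorem, see \cite{FrJ90} or \cite[Theorem 13.8]{Tri97}, applied to boundedly many subfamilies with at most one point in each dyadic cube. For our parameters it requires no moment conditions.

\begin{Proposition}[Oscillations]\label{osc}
For $K>0$ and $f\in\FR$ let
\[
\omega^K_j(x)=\inf_{P\in\Pol}2^{jn}\int_{B(x,K2^{-j})}|f-P|.
\]
Then $\big\|\big(\sum_{j\ge0}2^{jsq}(\omega^K_j)^q\big)^{1/q}\big|L_p(\R^n)\big\|\lesssim\|f|\FR\|$.
\end{Proposition}

This is one half of \cite[Theorem 3.5.1]{Tri92}, restated in \cite[Theorem 1]{HoW23}, with the radii discretized. The finitely many terms with $K2^{-j}>\frac12$ are bounded in $L_p$ by a multiple of $\|f|L_p(\R^n)\|$.

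Finally, we fix a real Daubechies scaling function $\varphi\in C^u(\R)$ and wavelet $\psi\in C^u(\R)$, both supported in $[0,L]$ with $L\in\N$, see \cite{Dau92}. With $\varphi_{j,m}=2^{j/2}\varphi(2^j\cdot-m)$, and likewise for $\psi$, they have these properties:
\begin{itemize}
\item[(D1)] $\{\varphi_{j,m},\psi_{j,m}\}_{m\in\Z}$ and $\{\varphi_{j+1,i}\}_{i\in\Z}$ are orthonormal bases of the same space;
\item[(D2)] $\varphi_{j,m}$ and $\psi_{j,m}$ are linear combinations of the $\varphi_{j+1,i}$ with $2m\le i\le2m+L$;
\item[(D3)] $\sum_m\varphi(\cdot-m)=1=\int\varphi$, and $\int t^a\psi(t)\,dt=0$ for $0\le a<u$.
\end{itemize}

\section{Polynomial approximation at the faces of the cube}\label{approx}

In this section $f\in Y$. We use the same letter for an extension to $\R^n$ with $\|f|\FR\|\le2\|f|Y\|$, and $\omega^K_j$ refers to this extension.

\subsection{Traces of all orders}

Choose $\eta\in D(\R^n)$ supported in $\{w:|w|<\frac12,\ w_1,\ldots,w_n>0\}$ such that $\int P\eta=P(0)$ for all $P\in\Pol$. A non-negative bump function times a suitable polynomial will do. For $y\in\overline Q$ let $O_y$ be the diagonal matrix whose $i$-th entry is $1$ if $y_i\le\frac12$ and $-1$ otherwise. For $j\in\N_0$ put
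\[
\eta_{j,y}(x)=2^{jn}\eta\big(2^jO_y(x-y)\big),\qquad A^\alpha_j(y)=\langle D^\alpha f,\eta_{j,y}\rangle .
\]
The test function $\eta_{j,y}$ is supported in $Q\cap B(y,2^{-j})$, so $A^\alpha_j$ does not depend on the extension. Since $\int P\eta_{j,y}=P(y)$ for $P\in\Pol$, integration by parts gives
\begin{equation}\label{basic}
|A^\alpha_j(y)-D^\alpha P(y)|\lesssim2^{j|\alpha|}\,2^{jn}\int_{Q\cap B(y,2^{-j})}|f-P|\qquad(P\in\Pol,\ |\alpha|<u).
\end{equation}
With $P=0$ we see that $\sup|A^\alpha_0|\lesssim\|f|Y\|$.

\begin{Lemma}[Traces]\label{trace}
Let $(G,\alpha)$ be a pair with $G\ne Q$, and let $\tau=\tau(G,\alpha)$. If $\tau>0$, then $A^\alpha_j$ converges in $L_p(G)$. Put
\[
\tr_{G,\alpha}f=\begin{cases}\lim_{j\to\infty}A^\alpha_j,&\tau>0,\\ 0,&\tau\le0.\end{cases}
\]
Then, whatever the sign of $\tau$,
\begin{equation}\label{traceest}
\sum_{j\ge0}2^{j\tau p}\,\|A^\alpha_j-\tr_{G,\alpha}f\,|L_p(G)\|^p\lesssim\|f|Y\|^p.
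\end{equation}
\end{Lemma}

\begin{proof}
Write $k=k_G\ge1$, $A_j=A^\alpha_j$ and $\|\cdot\|_G=\|\cdot|L_p(G)\|$.

\emph{First step: $\tau\ne0$.} Apply \eqref{basic} at the levels $j$ and $j+1$ with the same polynomial, and take the infimum over $P$. This gives
\[
|A_{j+1}(y)-A_j(y)|\lesssim2^{j|\alpha|}\omega^2_j(y+z)\qquad\text{for }y\in G,\ |z|\le2^{-j}.
\]
Take $p$-th powers, average over the vectors $z$ perpendicular to $G$ with $2^{-j-1}<|z|\le2^{-j}$, and integrate over $y\in G$. The points $y+z$ fill a layer $Z_j$, and these layers are pairwise disjoint. Hence $\delta_j=2^{j\tau}\|A_{j+1}-A_j\|_G$ satisfies
\[
\sum_j\delta_j^p\lesssim\sum_j\int_{Z_j}(2^{js}\omega^2_j)^p\le\Big\|\sup_j2^{js}\omega^2_j\,\Big|L_p(\R^n)\Big\|^p\lesssim\|f|Y\|^p
\]
by Proposition~\ref{osc}. If $\tau>0$, then $(A_j)$ is a Cauchy sequence in $L_p(G)$. Summing the differences from $j$ to $\infty$ when $\tau>0$, and from $0$ to $j-1$ when $\tau<0$, we get
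\[
2^{j\tau}\|A_j-\tr_{G,\alpha}f\|_G\le
\begin{cases}
\sum_{i\ge j}2^{-(i-j)\tau}\delta_i,&\tau>0,\\[2pt]
2^{j\tau}\|A_0\|_G+\sum_{i<j}2^{(j-i)\tau}\delta_i,&\tau<0.
\end{cases}
\]
Convolution with a summable sequence is bounded on $\ell_p$, so \eqref{traceest} follows.

\emph{Second step: $\tau=0$.} Now $D^\alpha f\in L_p(Q)$, and H\"older's inequality gives
\[
|A_j(y)|^p\lesssim2^{jn}\int_{Q\cap B(y,2^{-j})}|D^\alpha f|^p.
\]
Integrating over $y\in G$ and summing over $j$, we obtain
\[
\sum_j\|A_j\|_G^p\lesssim\int_Q|D^\alpha f(x)|^p\sum_{j:\,2^{-j}>d_G(x)}2^{jk}\,dx\lesssim\int_Q\frac{|D^\alpha f|^p}{d_G^{\,k}}\le R_Q(f)^p.\qedhere
\]
\end{proof}

\begin{Remark}\label{tracerem}
We also put $\tr_{Q,0}f=f$. Every $\tr_{G,\alpha}$ is then a bounded linear map from $Y$ to $L_p(G)$, by the term $j=0$ in \eqref{traceest}. If $(G,\alpha)$ is positive and $f\in Y$ is the restriction of a function in $C^u(\R^n)$, then $\tr_{G,\alpha}f=D^\alpha f|_G$, because $\int\eta=1$.
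\end{Remark}

\subsection{Simultaneous approximation}

Fix $K\ge1$. For $x\in Q$, $j\in\N_0$ and $P\in\Pol$ let
\begin{equation}\label{Edef}
E_j(x,P)=\sum_{(G,\alpha)}2^{j(l_G-|\alpha|)}\int_{G\cap B(x,K2^{-j})}|\tr_{G,\alpha}f-D^\alpha P|,
\end{equation}
where the sum runs over \emph{all} pairs. Put
\[
\Omega_j(x)=\inf_{P\in\Pol}E_j(x,P),\qquad Q^j=\{x\in Q:\dist(x,\Gamma)\ge2^{-j-3}\}.
\]

\begin{Proposition}[One polynomial for all traces]\label{simult}
For all $f\in Y$,
\[
\Big\|\Big(\sum_{j\ge0}2^{jsq}\,\Omega_j^q\,\chi_{Q^j}\Big)^{1/q}\Big|L_p(Q)\Big\|\lesssim\|f|Y\|.
\]
\end{Proposition}

\begin{proof}
Insert $A^\alpha_j$ into the terms of \eqref{Edef} with $G\ne Q$ and use \eqref{basic}. Since $G\cap B(x,K2^{-j})$ has measure $\lesssim2^{-jl_G}$, we find $\Omega_j\lesssim\omega^{K+1}_j+\varepsilon_j$, where
\[
\varepsilon_j(x)=\sum_{(G,\alpha),\,G\ne Q}2^{j(l_G-|\alpha|)}\int_{G\cap B(x,K2^{-j})}|A^\alpha_j-\tr_{G,\alpha}f|.
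\]
Proposition~\ref{osc} handles $\omega^{K+1}_j$. If $x\in Q^j$ and $\varepsilon_j(x)\ne0$, then $2^{-j-3}\le\dist(x,\Gamma)<K2^{-j}$. For each $x$ this happens for a bounded number of $j$, so in the contribution of $\varepsilon_j$ we may replace $q$ by $p$. Finally, by H\"older's inequality, Fubini's theorem and \eqref{traceest},
\[
\sum_j2^{jsp}\|\varepsilon_j|L_p(Q)\|^p\lesssim\sum_{(G,\alpha),\,G\ne Q}\ \sum_j2^{j(s-|\alpha|)p-jk_G}\|A^\alpha_j-\tr_{G,\alpha}f\,|L_p(G)\|^p\lesssim\|f|Y\|^p.\qedhere
\]
\end{proof}

\section{Riesz bases on the cube}\label{wavelets}

We fix $c_1=(2L+2)\sqrt n$, an integer $M\ge4c_1+2$, and $j_0\in\N$ with $2^{j_0}\ge2M+4L$.

\subsection{Interior wavelets on the faces}

\begin{Lemma}\label{facewav}
On each face $G$ of dimension $l\ge1$ there is a real orthonormal system $\W_G\subset C^u(G)$, divided into levels $j\ge j_0$, with the following properties.
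\begin{itemize}
\item[(i)] If $\theta\in\W_G$ has level $j$, then $|D^\gamma\theta|\lesssim2^{jl/2+j|\gamma|}$ for $|\gamma|\le u$. Its support lies in an axis-parallel cube of side $2L2^{-j}$ and has distance at least $M2^{-j-1}$ from $\partial G$. A cube of side $2^{-j}$ meets boundedly many supports of level $j$.
\item[(ii)] If $\theta$ has level $j$, then either $\int_G\theta P=0$ for all $P\in\Pol$, or there is a face $H\subset\partial G$ of dimension $l-1$ with $d_H\le2^{j_0-j}$ on $\supp\theta$.
\item[(iii)] If $g\in L_1(G)$ and $\int_Gg\theta=0$ for all $\theta\in\W_G$, then $g=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{First step: the interval.} For $j\ge j_0$ let $I_j=\{m\in\Z:M\le m\le2^j-L-M\}$ and
\[
V_j=\operatorname{span}\{\varphi_{j,m}:m\in I_j\},\qquad U_j=\operatorname{span}\{\varphi_{j,m},\psi_{j,m}:m\in I_j\}.
\]
By (D2), $U_j$ lies in the span of the $\varphi_{j+1,i}$ with $a\le i\le b$, where $a=2M$ and $b=2^{j+1}-L-2M$. In particular $U_j\subset V_{j+1}$. The complement $V_{j+1}\ominus U_j$ is spanned by the components $\rho_i$ of $\varphi_{j+1,i}$ orthogonal to $U_j$, for $i\in I_{j+1}$. By (D1) and (D2), the expansion of $\varphi_{j+1,i}$ in the $\varphi_{j,m},\psi_{j,m}$ involves only those $m$ with $2m\le i\le2m+L$. Therefore:
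\begin{itemize}
\item if $a+L\le i\le b-L$, all these $m$ lie in $I_j$, and $\rho_i=0$;
\item if $i\notin[a,b]$, then $\rho_i=\varphi_{j+1,i}$;
\item if $a\le i<a+L$, then $\rho_i$ is a combination of the $\varphi_{j+1,i'}$ with $a\le i'<a+2L$;
\item if $b-L<i\le b$, then $\rho_i$ is a combination of the $\varphi_{j+1,i'}$ with $b-2L<i'\le b$.
\end{itemize}
The last three groups use disjoint sets of indices, so they are mutually orthogonal. Orthonormalizing within each of the last two groups, we obtain an orthonormal basis $\mathcal B_j$ of $V_{j+1}\ominus U_j$ of bounded cardinality. Each element of $\mathcal B_j$ is a normalized combination of at most $2L$ consecutive $\varphi_{j+1,i}$ with $i\in I_{j+1}$, and is supported within $(M+2L)2^{-j}\le2^{j_0-j}$ of an endpoint. The set $W_j=\{\psi_{j,m}:m\in I_j\}\cup\mathcal B_j$ is an orthonormal basis of $V_{j+1}\ominus V_j$.

\emph{Second step: products.} Identify $G$ with $(0,1)^l$. Level $j$ consists of the tensor products of $l$ factors from $\{\varphi_{j,m}:m\in I_j\}\cup W_j$, where for $j>j_0$ at least one factor must belong to $W_j$. The products of level less than $J$ form an orthonormal basis of $V_J^{\otimes l}$ for every $J>j_0$, and (i) is immediate.

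In (ii), the first alternative holds if some factor is a $\psi_{j,m}$. The second holds if some factor belongs to $\mathcal B_j$, and it holds trivially if $j=j_0$.

For (iii), let $h\in D(G)$ and project $h$ orthogonally onto the span of all products $\varphi_{J,m_1}\otimes\dots\otimes\varphi_{J,m_l}$, $m\in\Z^l$. For large $J$ this projection lies in $V_J^{\otimes l}$, and by (D3) it converges uniformly to $h$. Thus $\int_Ggh=0$, and $g=0$.
\end{proof}

For a vertex $G$ we let $\W_G$ consist of the single function $1$, with level $j_0$. Then (iii) holds trivially.

\subsection{Extension of the wavelets and synthesis}

For $0\le a<u$ choose $\kappa_a\in D((-1,1))$ with
\[
\kappa_a(t)=\frac{t^a}{a!}\quad\text{for }|t|\le\tfrac12,\qquad\int_0^1t^b\kappa_a(t)\,dt=\int_{-1}^0t^b\kappa_a(t)\,dt=0\quad\text{for }0\le b<u.
\]
The moments can be adjusted on $\frac12<|t|<1$. Our indices are the triples $\nu=(G,\alpha,\theta)$ with $(G,\alpha)$ positive and $\theta\in\W_G$. The \emph{level} $j=j_\nu$ of $\nu$ is that of $\theta$, and its \emph{dimension} is $l_G$. Let $x'$ denote the coordinates of $x$ tangential to $G$, extend $\theta$ by zero, and put
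\[
\Psi_\nu(x)=2^{-jl_G/2}\,\theta(x')\prod_{i:\;G_i=\{e_i\}}\kappa_{\alpha_i}\big(2^j(x_i-e_i)\big),\qquad x\in\R^n.
\]
Then $\Psi_\nu\in C^u(\R^n)$ and $|D^\gamma\Psi_\nu|\lesssim2^{j|\gamma|}$ for $|\gamma|\le u$. The support of $\Psi_\nu$ contains $\supp\theta\subset G$ and lies in a cube of side $2L2^{-j}$.

\begin{Lemma}\label{flat}
Let $\nu=(G,\alpha,\theta)$ have level $j$, and let $(H,\beta)$ be a pair.
\begin{itemize}
\item[(i)] If $(H,\beta)$ is critical, then $D^\beta\Psi_\nu(x)=0$ whenever $d_H(x)<2^{-j-1}$.
\item[(ii)] If $l_H\le l_G$, then $D^\beta\Psi_\nu|_H$ equals $2^{j|\alpha|-jl_G/2}\theta$ if $(H,\beta)=(G,\alpha)$, and $0$ otherwise.
\end{itemize}
\end{Lemma}

\begin{proof}
If $G\not\subset\overline H$, there is an $i$ with $H_i=\{e\}\ne G_i$. Then $\Psi_\nu$ vanishes where $|x_i-e|<2^{-j-1}$, and both claims follow.

Let $G\subset\overline H$. Where $d_H<2^{-j-1}$, the function $\Psi_\nu$ is a polynomial of degree at most $|\alpha|$ in the variables normal to $H$. In case (i) we have $|\beta|=s-k_H/p\ge s-k_G/p>|\alpha|$, so $D^\beta\Psi_\nu=0$ there. In case (ii) we have $H=G$, and the claim follows from $\kappa_a^{(b)}(0)=\delta_{ab}$.
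\end{proof}

Next we choose the points. Assign to each $\nu$ of level $j$ a closed dyadic cube of side $2^{-j}$ that lies in $\overline Q$ and meets $\supp\Psi_\nu$. Each cube is used at most $N$ times, with $N$ independent of $j$. Copy a fixed set of $N$ points of $[\frac14,\frac34]^n$ into every such cube by scaling, and give the indices assigned to the cube distinct points $x_\nu$ of the copy. Then \eqref{points} holds, $\dist(x_\nu,\Gamma)\ge2^{-j-2}$, and
\[
\supp\Psi_\nu\subset B_\nu:=B(x_\nu,c_12^{-j}).
\]
We take $c$ in \eqref{seq} so small that the balls $b_\nu=B(x_\nu,c2^{-j})$ of level $j$ are pairwise disjoint and lie in $Q^j$. From now on sequences are indexed by $\nu$.

\begin{Proposition}[Synthesis]\label{synth}
The functions $2^{j_\nu n/2}\Psi_\nu|_Q$ form an oscillating $u$-wavelet system. For $\lambda\in\fQ$ the series $\sum_\nu\lambda_\nu\Psi_\nu$ converges unconditionally in $\Frinf{\R^n\setminus\Gamma}$, and its restriction $S\lambda$ to $Q$ satisfies $\|S\lambda|X\|\lesssim\|\lambda\|$.
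\end{Proposition}

\begin{proof}
\emph{First step.} Condition (a) of Definition~\ref{riesz} has been checked. Let $\nu=(G,\alpha,\theta)$. If $G\ne Q$, or if $G=Q$ and the first alternative of Lemma~\ref{facewav}(ii) holds, then $\int_Q\Psi_\nu P=0$ for all $P\in\Pol$. Taylor's formula at $x_\nu$ then gives the estimate in (b). In the remaining case
\[
2^{-j}\le\big(\tfrac M2-2c_1\big)2^{-j}\le\dist(B_\nu,\Gamma)\le2^{j_0-j}.
\]
So (b) holds with $c_4=1$ and $c_5=2^{j_0}$.

\emph{Second step.} Let $\lambda$ be finite and $g=\sum\lambda_\nu\Psi_\nu$. Proposition~\ref{atoms} gives $\|g|\FR\|\lesssim\|\lambda\|$. The function $\Lambda=\sup_\nu2^{j_\nu s}|\lambda_\nu|\chi_{B_\nu}$ satisfies $\|\Lambda|L_p(\R^n)\|\lesssim\|\lambda\|$, and the balls $B_\nu$ of one level have bounded overlap. For a critical pair $(H,\beta)$ we have $|\beta|-s=-k_H/p$, so Lemma~\ref{flat}(i) yields
\[
|D^\beta g(x)|\lesssim\Lambda(x)\sum_{j:\,2^{-j-1}\le d_H(x)}2^{-jk_H/p}\lesssim d_H(x)^{k_H/p}\Lambda(x).
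\]
Thus $R_{\R^n}(g)\lesssim\|\lambda\|$. Since $p,q<\infty$, the finite sections of any $\lambda\in\fQ$ converge to $\lambda$ unconditionally. Completeness of $\Frinf{\R^n\setminus\Gamma}$ finishes the proof.
\end{proof}

\subsection{Estimate of the coefficients}

For $\nu=(G,\alpha,\theta)$ of level $j$ and $f\in Y$ let
\[
\mu_\nu(f)=2^{jl_G/2-j|\alpha|}\int_G\theta\,\tr_{G,\alpha}f.
\]
This is a continuous functional on $Y$. For $0\le l\le n+1$ let
\[
Y_l=\{f\in Y:\tr_{H,\beta}f=0\text{ for all pairs with }l_H<l\}.
\]
Then $Y_0=Y$ and $Y_{n+1}=\{0\}$. Suppose that $\lambda\in\fQ$ vanishes on all indices of dimension less than $l$. By Lemma~\ref{flat}(ii), Remark~\ref{tracerem} and the orthonormality of the systems $\W_G$,
\begin{equation}\label{triangular}
S\lambda\in Y_l\qquad\text{and}\qquad\mu_\nu(S\lambda)=\lambda_\nu\quad\text{for all }\nu\text{ of dimension }l.
\end{equation}

\begin{Proposition}[Analysis]\label{analysis}
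Let $0\le l\le n$ and $f\in Y_l$. Put $\lambda_\nu=\mu_\nu(f)$ if $\nu$ has dimension $l$, and $\lambda_\nu=0$ otherwise. Then $\|\lambda\|\lesssim\|f|Y\|$.
\end{Proposition}

\begin{proof}
For $l=0$ only finitely many functionals are involved. Let $l\ge1$ and take $K=2c_1+2^{j_0}+n$ in \eqref{Edef}. Let $\nu=(G,\alpha,\theta)$ have dimension $l$ and level $j$, and let $x\in b_\nu$ and $P\in\Pol$. We claim that
\begin{equation}\label{pointwise}
|\mu_\nu(f)|\lesssim E_j(x,P).
\end{equation}
Since $|\theta|\lesssim2^{jl/2}$ and $\supp\theta\subset B(x,2c_12^{-j})$, the term $(G,\alpha)$ of \eqref{Edef} gives
\begin{equation}\label{split}
|\mu_\nu(f)|\lesssim E_j(x,P)+2^{jl/2-j|\alpha|}\Big|\int_G\theta\,D^\alpha P\Big|.
\end{equation}
In the first alternative of Lemma~\ref{facewav}(ii) the integral vanishes. In the second, the ball $B=B(x,K2^{-j})$ contains an $(l-1)$-dimensional cube $\Delta$ of side $2^{-j}$ lying in a face $H$ of dimension $l-1$. (For $l=1$, $\Delta=H$ is a vertex.) A polynomial in $\Pol$ is zero if all its derivatives of order less than $u$ normal to $H$ vanish on $\Delta$. All norms on $\Pol$ are equivalent, so translation and scaling give
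\[
2^{-j|\alpha|}\sup_B|D^\alpha P|\lesssim\sum_{\beta:\,(H,\beta)\text{ is a pair}}2^{j(l-1-|\beta|)}\int_\Delta|D^\beta P|\le E_j(x,P).
\]
The last inequality holds because $\tr_{H,\beta}f=0$ for all these $\beta$. Since $\int_G|\theta|\lesssim2^{-jl/2}$, this bounds the second term of \eqref{split}, and \eqref{pointwise} follows.

Taking the infimum over $P$, we get $|\lambda_\nu|\lesssim\Omega_j$ on $b_\nu$. The balls $b_\nu$ of level $j$ are disjoint subsets of $Q^j$, so Proposition~\ref{simult} gives the assertion.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $1\le p<\infty$, $0<q<\infty$, $s>n(\frac1q-1)_+$ and $s<u\in\N$. Then $\Frinf{Q}=\Frinf{Q}^*$ with equivalent quasi-norms, and $\{2^{j_\nu n/2}\Psi_\nu|_Q\}$ is an oscillating $u$-Riesz basis of this space with sequence space $\fQ$.
\end{Theorem}

\begin{proof}
The map $S:\fQ\to X\hookrightarrow Y$ is bounded by Proposition~\ref{synth}. It is injective: if $\lambda\ne0$, apply \eqref{triangular} to the smallest dimension in which $\lambda$ has a non-zero entry.

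Let $f=f_0\in Y_0$. Given $f_l\in Y_l$ with $l\le n$, let $\lambda^{(l)}$ be the sequence that Proposition~\ref{analysis} associates with $f_l$, and put
\[
f_{l+1}=f_l-S\lambda^{(l)}.
\]
Then $\|\lambda^{(l)}\|+\|f_{l+1}|Y\|\lesssim\|f_l|Y\|$. By \eqref{triangular}, $f_{l+1}\in Y_l$ and $\mu_\nu(f_{l+1})=0$ for all $\nu$ of dimension $l$. Lemma~\ref{facewav}(iii) now shows that $\tr_{G,\alpha}f_{l+1}=0$ for every positive pair with $l_G=l$. The other traces vanish by definition, so $f_{l+1}\in Y_{l+1}$.

After $n+1$ steps we reach $f_{n+1}=0$. Hence $f=S\lambda$ with $\lambda=\lambda^{(0)}+\dots+\lambda^{(n)}$, so $f\in X$, and
\[
\|\lambda\|\lesssim\|f|Y\|\lesssim\|f|X\|\lesssim\|\lambda\|.
\]
Thus $X=Y$, and $S$ is an isomorphism onto this space. The remaining requirements of Definition~\ref{riesz} are contained in Proposition~\ref{synth}.
\end{proof}

\section{Discussion}\label{discussion}

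\begin{Remark}[Extension]
Summing the series $\sum\lambda_\nu(f)\Psi_\nu$ on all of $\R^n$ gives a bounded linear extension operator from $\Frinf{Q}^*$ to $\Frinf{\R^n\setminus\Gamma}$. In particular, let $n=2$ and let $d_0$ be the distance to the set of corners. Then
\[
\Big\{f\in W^1_2(Q):\int_Q|f|^2d_0^{-2}<\infty\Big\}
\]
has an oscillating $u$-Riesz basis for every integer $u\ge2$. This case was left open in \cite[Section 4.4]{Sch13a}.
\end{Remark}

\begin{Remark}[The role of the reinforcement]
The Hardy conditions on $f$ are used once, in the second step of Lemma~\ref{trace}. When $\tau=0$, the first step still shows that the differences $A^\alpha_{j+1}-A^\alpha_j$ are $p$-summable in $L_p(G)$, but there is no geometric factor with which to sum them. The reinforcement supplies the missing bound. If there is no critical pair, then $X=\FQ$, and Theorem~\ref{main} gives Triebel's theorem for these $F$-spaces on the cube. Like \cite{Sch13a}, we make no claim about the unreinforced spaces $\FQ$ at critical values.
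\end{Remark}

\end{document}
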